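\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\H{\mathbb H}\def\K{\mathbb K}\def\W{\mathbb W}\def\T{\mathbb T}
\def\L{\mathscr L}\def\F{\mathscr F}\def\N{\mathscr N}\def\PP{\mathscr P}
\def\C{\mathcal C}\def\X{\mathbf X}\def\D{\mathbf D}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Ent{{\rm Ent}}\def\HS{{\rm HS}}\def\div{{\rm div}}
\def\vv{\varepsilon}\def\kk{\kappa}\def\GG{\Gamma}\def\<{\langle}\def\>{\rangle}

\title{\bf Entropy Inequalities and Sharp Propagation of Chaos for SPDEs with Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A dimension-free estimate is proved for the relative entropy between the laws, at a fixed time, of two semi-linear SPDEs with different multiplicative noises. It replaces Girsanov's theorem, which does not apply in this situation. As a first application, the log-Harnack inequality and the Harnack inequality with power are established for SPDEs whose noise depends on both the state and the distribution. Secondly, the relative entropy between the associated $N$-particle system and $N$ independent copies of its limit is shown to be bounded in $N$, and the law of $k$ particles converges at the optimal rate $k/N$ in Wasserstein distance. For smooth data on the torus, the optimal rate $k^2/N^2$ in entropy is also obtained. No smallness of the interaction is assumed.
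\end{abstract}

\section{Introduction}

Distribution dependent (McKean--Vlasov) equations arise as limits of particle systems interacting through their empirical measure \cite{Sz}. Two basic questions about them are naturally posed in terms of relative entropy. How does the law at time $t$ depend on the initial law? How far is the particle system from independent copies of its limit? Both are well understood when only the drift depends on the distribution. The log-Harnack (entropy-cost) inequality was proved in $\R^d$ by Wang \cite{W18}, and for semi-linear SPDEs with Dini continuous drifts by Huang and Song \cite{HS}, who build on \cite{W16}. For particle systems, Jabin and Wang \cite{JW} bounded the entropy of all $N$ particles uniformly in $N$, and Lacker \cite{La} found that the optimal rate for $k$ of them is $k^2/N^2$.

If the noise depends on the distribution, the path laws to be compared are in general mutually singular. Such noise is allowed in the well-posedness theorem of \cite{HS}, but it is excluded from the log-Harnack inequality there, and the Harnack inequality with power is proved for additive noise only. In $\R^d$, the log-Harnack inequality for distribution dependent noise was later obtained in \cite{HW,HW2,RW}. The treatment of state dependent noise in \cite{RW} rests on an entropy formula from \cite{BRS}. That formula involves the divergence of the diffusion matrix and the Fisher information of one of the laws, and neither is available for SPDEs. Concerning chaos, Grass, Guillin and Poquet \cite{GGP} reached the rate $k^2/N^2$ with interacting noise on the torus, under a smallness condition on this interaction. For quantitative propagation of chaos for SPDEs see \cite{HLY}. We know of no entropy estimate, and no sharp local rate, for SPDEs with interacting noise.

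This paper treats both questions by one inequality, Theorem \ref{T1}, which gives the entropy cost of changing the covariance of the noise. Its constant does not depend on the dimension, so it applies to an SPDE and, equally, to a system of $N$ SPDEs. The idea is that the terminal law hardly changes if an excess of variance is injected earlier rather than later. On dyadic intervals shrinking to the terminal time, we move the predicted future excess into the present interval by an anticipating rotation of the Brownian motion. The resulting errors are square summable, and each is removed in the next interval by a Cameron--Martin shift. Splitting off an additive part of the noise goes back to \cite{PW} and was used for distribution dependent noise in \cite{HW}. The passage from one-step Wasserstein errors to entropy follows the shifted composition scheme of \cite{AC}. The optimal local rates are then derived from the global entropy bound by an information inequality, instead of a hierarchy of differential inequalities.

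Let $\H,\bar\H,\K$ be separable Hilbert spaces, and let $W,B$ be independent cylindrical Brownian motions on $\bar\H,\H$ with respect to a filtration $(\F_t)$. Write $\L_\xi$ for the law of $\xi$, and $\PP_2$ for the laws with finite second moment, equipped with the Wasserstein distance $\W_2$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_\HS$. Given $\Psi:\H\to\K$, consider
\begin{equation}\label{E1}
\d X_t=\{AX_t+b(X_t,m_t)\}\d t+\sigma(X_t)\d W_t+\sqrt{a(X_t,m_t)}\,\d B_t,\qquad m_t=\E\Psi(X_t),
\end{equation}
and, with independent copies $(W^i,B^i)$ of $(W,B)$, the particle system
\begin{equation}\label{EN}
\begin{split}
&\d X^i_t=\{AX^i_t+b(X^i_t,m^N_t)\}\d t+\sigma(X^i_t)\d W^i_t+\sqrt{a(X^i_t,m^N_t)}\,\d B^i_t,\\
&m^N_t=\frac1N\sum_{j=1}^N\Psi(X^j_t),\qquad 1\le i\le N.
\end{split}
\end{equation}
Fix a horizon $T_*>0$ and constants $\vv\in(0,1)$, $\kk,K>0$. Let $\C$ be a closed convex subset of $\{m\in\K:|m|\le K\}$ containing $\Psi(\H)$. We make the following assumptions.
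\begin{enumerate}
\item[{\bf(a1)}] $A$ is self-adjoint, $-Ae_i=\lambda_ie_i$ for an orthonormal basis $\{e_i\}$ and $\lambda_i\ge0$, and $\Lambda:=\sum_i(1+\lambda_i)^{\vv-1}<\infty$.
\item[{\bf(a2)}] $\sigma$ is strongly measurable, $a$ is self-adjoint, and for $x,y\in\H$, $m\in\C$, $s\in(0,T_*]$,
\begin{gather*}
|b(x,m)|+\|\sigma(x)\|\le K,\qquad 2\kk I\le a(x,m)\le KI,\\
|b(x,m)-b(y,m)|+\|a(x,m)-a(y,m)\|\le K|x-y|,\\
\|\e^{sA}\{\sigma(x)-\sigma(y)\}\|_\HS^2\le Ks^{\vv-1}|x-y|^2.
\end{gather*}
\item[{\bf(a3)}] $\Psi$ and $\nabla\Psi$ are bounded by $K$ and $K$-Lipschitz. For $g=b$ and $g=a$,
$$g(x,m')-g(x,m)=\int_0^1\partial g(x,m+s(m'-m))(m'-m)\,\d s,\qquad m,m'\in\C.$$
Here $\partial b(x,m)$ maps $\K$ linearly into $\H$, $\partial a(x,m)$ maps $\K$ linearly into the Hilbert--Schmidt operators with the norm $\|\cdot\|_\HS$, and both are bounded by $K$ and $K$-Lipschitz on $\H\times\C$.
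\end{enumerate}

\begin{rem}
A noise term $Q(X_t,m_t)\d B_t$ is covered by taking $a=QQ^*$. For the Dirichlet Laplacian on $\H=L^2(0,1)$ and $\vv<1/2$, we may take $\sigma(x)$ to be multiplication by $s(x(\cdot))$ with $s$ bounded and Lipschitz. So the heat equation with multiplicative space-time white noise is included, as in \cite{WZ}. The case $\H=\R^d$, $A=0$ is also included. There, pair interactions $\int k(x-y)\mu(\d y)$ with $\int(1+|\xi|)^3|\hat k(\xi)|\d\xi<\infty$ fit {\bf(a3)}, with $\Psi(y)=\e^{-{\rm i}\<\cdot,y\>}$ in $L^2((1+|\xi|)^{-1}|\hat k(\xi)|\d\xi)$.
\end{rem}

All equations are understood in the mild sense. By {\bf(a1)}, $\|\e^{sA}\|_\HS^2\le Cs^{\vv-1}$, so the usual fixed point argument \cite{DZ} shows that \eqref{E1} and \eqref{EN} are well-posed for square integrable initial values. Let $P_t^*\mu$ be the law at time $t$ of the solution to \eqref{E1} with initial law $\mu$, and put $P_tf(\mu)=(P_t^*\mu)(f)$.

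We use the following conventions.
\begin{itemize}
\item $T$ is any time in $(0,T_*]$, and $\H^k$ carries the norm $(\sum_i|x^i|^2)^{1/2}$.
\item The relative entropy satisfies $\Ent(\mu|\nu)=\sup_f\{\mu(f)-\log\nu(\e^f)\}$, where $f$ runs over the bounded continuous, or the bounded measurable, functions.
\item Unless stated otherwise, constants depend only on $\vv,\kk,K,T_*,\Lambda$. Those in Theorem \ref{T1}, Section 3 and Lemmas \ref{L3}--\ref{L4} do not depend on $\Lambda$.
\end{itemize}

The main results are stated in Section 2. Section 3 proves the entropy inequality, Section 4 the Harnack inequalities, and Section 5 the propagation of chaos.

\section{Main results}

We say that bounded, strongly measurable coefficients $(v,S)$ satisfy {\bf(L)} if
$$|v_t(x)-v_t(y)|\le K|x-y|,\qquad \|\e^{sA}\{S_t(x)-S_t(y)\}\|_\HS^2\le Ks^{\vv-1}|x-y|^2$$
for all $t\le T$, $s\in(0,T_*]$ and $x,y\in\H$. Let $P_{s,t}$ be the transition operators of
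\begin{equation}\label{Y}
\d Y_t=\{AY_t+v_t(Y_t)\}\d t+S_t(Y_t)\d W_t+\sqrt\kk\,\d B_t.
\end{equation}
We compare $Y$ with a solution of
\begin{equation}\label{X}
\d X_t=\{AX_t+v_t(X_t)+\beta_t\}\d t+S_t(X_t)\d W_t+\sqrt{\kk(I+\GG_t)}\,\d B_t,
\end{equation}
where $\beta$ and $\GG$ are progressively measurable, and $\GG_t$ is self-adjoint and Hilbert--Schmidt. Set
$$\N_T(\GG)=\E\|\GG_T\|_\HS^2+\int_0^T\frac{\E\|\GG_t-\GG_T\|_\HS^2}{T-t}\,\d t.$$

\begin{thm}\label{T1}
Assume {\bf(a1)}, {\bf(L)} and $\|\GG_t\|\le\frac14$. There is a constant $C$, depending only on $\vv,\kk,K,T_*$, such that for all square integrable $\F_0$-measurable $X_0,Y_0$ and all $f\in C_b(\H)$,
\begin{equation}\label{main}
\E f(X_T)\le\E\log P_{0,T}\e^f(Y_0)+C\Big\{\frac{\E|X_0-Y_0|^2}{T}+\E\int_0^T|\beta_t|^2\d t+\N_T(\GG)\Big\}.
\end{equation}
In particular, $\Ent(\L_{X_T}|\L_{Y_T})$ is bounded by the last term.
\end{thm}

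The restriction $\|\GG_t\|\le\frac14$ is removed in the applications by Lemma \ref{L3}. The following remark shows that both terms in $\N_T$ are needed.

\begin{rem}\label{R2}
Let $\dim\H=\infty$, $v=S=\beta=0$, $\kk=1$ and $X_0=Y_0=0$. If $\GG$ is a constant diagonal operator which is not Hilbert--Schmidt, then $\L_{X_T}\perp\L_{Y_T}$ by the Feldman--H\'ajek theorem \cite{DZ}. Next, choose indices $n_j\ge2$ with $\lambda_{n_1}\ge2/T$ and $\lambda_{n_{j+1}}\ge2\lambda_{n_j}$, a continuous function $0\le\psi\le1$, $\psi\not\equiv0$, supported in $[1,2]$, and $c_j\in(0,\frac14]$ with $c_j\to0$. Put
$$\GG_t=\sum_jc_j\psi(\lambda_{n_j}(T-t))\,e_{n_j}\otimes e_{n_j}.$$
Then $\GG$ is continuous in $\|\cdot\|_\HS$, and $\N_T(\GG)$ is a constant multiple of $\sum_jc_j^2$. The ratio of the variances of $\<X_T,e_{n_j}\>$ and $\<Y_T,e_{n_j}\>$ exceeds $1$ by an amount comparable to $c_j$. So the two laws are singular exactly when $\N_T(\GG)=\infty$.

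Now let $\sum_jc_j^2=\infty$ and $g(\mu)=\mu(\tanh\<\cdot,e_1\>)$. The equation with zero drift and noise coefficient $(I+g(\mu)\GG_t)^{1/2}$ satisfies the standing assumptions of \cite{HS}. Along the solution from $0$ we have $g=0$, while along the solution from $e_1$ we have $g\ge c>0$ on $[0,T]$. Their laws at time $T$ are therefore singular. Thus the log-Harnack inequality of \cite{HS} does not extend to distribution dependent noise under those assumptions alone.
\end{rem}

\begin{thm}\label{T2}
Assume {\bf(a1)}--{\bf(a3)}. There are constants $C>0$ and $p>1$ such that the following assertions hold.
\begin{enumerate}
\item[(1)] For $\mu,\nu\in\PP_2$,
$$\Ent(P_T^*\mu|P_T^*\nu)\le C\Big\{\frac1T+\log\big(\e+\mu(|\cdot|^2)\big)\Big\}\W_2(\mu,\nu)^2.$$
\item[(2)] For $x,y\in\H$ and bounded measurable $f\ge0$,
$$(P_Tf(\delta_x))^p\le P_Tf^p(\delta_y)\exp\Big[C\Big\{\frac1T+\log(\e+|x|^2)\Big\}|x-y|^2\Big].$$
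\item[(3)] Add to \eqref{E1} any bounded measurable drift $\tilde b_t(X_t,\L_{X_t})$. Then any two weak solutions with initial laws in $\PP_2$ have equivalent laws at time $T$.
\end{enumerate}
\end{thm}

Let $\mu_0\in\PP_2$ and $\mu_t=P_t^*\mu_0$. Denote by $\mu_t^N$ the law of the solution $\X_t=(X^1_t,\dots,X^N_t)$ to \eqref{EN}, and by $\mu_t^{N,k}$ the law of $\X^k_t=(X^1_t,\dots,X^k_t)$.

\begin{thm}\label{T3}
Assume {\bf(a1)}--{\bf(a3)}. There is a constant $C$, which may depend on $\mu_0(|\cdot|^2)$ but not on $N$ or $k$, such that the following assertions hold.
\begin{enumerate}
\item[(1)] For any initial law $\mu_0^N$ with finite second moment,
$$\Ent(\mu^N_T|\mu_T^{\otimes N})+\Ent(\mu_T^{\otimes N}|\mu^N_T)\le C\Big\{1+\frac{\W_2(\mu_0^N,\mu_0^{\otimes N})^2}{T}\Big\}.$$
\item[(2)] If $\mu_0^N=\mu_0^{\otimes N}$, then
$$\W_2(\mu_T^{N,k},\mu_T^{\otimes k})\le\frac{Ck}{N},\qquad1\le k\le N.$$
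\end{enumerate}
\end{thm}

For smooth data on the torus, the optimal local rate also holds in entropy, without the smallness condition of \cite{GGP}.

\begin{thm}\label{T4}
Assume {\bf(a2)}--{\bf(a3)} with $\H=\R^d$, $A=0$ and $\sigma=0$. Let $\Psi,b,a$ be periodic in $x$ and smooth with bounded derivatives of all orders, and regard \eqref{E1} and \eqref{EN} as equations on $\T^d$. If $\mu_0$ has a smooth positive density and $\mu_0^N=\mu_0^{\otimes N}$, then
$$\Ent(\mu_T^{N,k}|\mu_T^{\otimes k})\le\frac{Ck^2}{N^2},\qquad1\le k\le N,$$
where $C$ depends on the coefficients, $\mu_0$ and $T_*$, but not on $N$ or $k$.
\end{thm}

\begin{rem}
(1) Synchronous coupling gives only $\sqrt{k/N}$ in Theorem \ref{T3}(2). The order $k/N$ cannot be improved whenever $|{\rm Cov}(\psi(X^1_T),\psi(X^2_T))|\ge c/N$ for some bounded Lipschitz $\psi$. Indeed, the standard deviation of $k^{-1/2}\sum_i\psi(x^i)$ is a $\W_2$-Lipschitz function of the law, and its values at $\mu_T^{N,k}$ and $\mu_T^{\otimes k}$ differ by at least $(c'k-C)/N$. See also the Gaussian example in \cite{La}.

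(2) Except in Theorem \ref{T2}(3) the drift is Lipschitz continuous, so the Dini case of \cite{HS} is not contained in our results. In infinite dimensions we prove the optimal local rate in $\W_2$ only. For exchangeable initial laws, Theorem \ref{T3}(1) gives the rate $k/N$ in entropy.
\end{rem}

\section{Proof of Theorem \ref{T1}}

For self-adjoint $a,a'\ge cI$ we have $\sqrt a-\sqrt{a'}=\int_0^\infty\e^{-s\sqrt a}(a-a')\e^{-s\sqrt{a'}}\d s$. Hence
\begin{equation}\label{root}
\|\sqrt a-\sqrt{a'}\|\le\frac{\|a-a'\|}{2\sqrt c},\qquad\|\sqrt a-\sqrt{a'}\|_\HS\le\frac{\|a-a'\|_\HS}{2\sqrt c}.
\end{equation}

\subsection{Two couplings}

\begin{lem}\label{L1}
Assume {\bf(L)}. Let $X,Y,\Xi$ be adapted processes with bounded second moments on $[s,T]$ such that
\begin{align*}
X_t-Y_t=\Xi_t&+\int_s^t\e^{(t-r)A}\{v_r(X_r)-v_r(Y_r)\}\d r\\
&+\int_s^t\e^{(t-r)A}\{S_r(X_r)-S_r(Y_r)\}\d W_r.
\end{align*}
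Then
\begin{equation}\label{S1}
\E|X_t-Y_t-\Xi_t|^2\le C(t-s)^\vv\sup_{r\in[s,t]}\E|\Xi_r|^2.
\end{equation}
In particular, suppose that $X$ and $Y$ solve the same equation with coefficients $(v,S)$, except for an additional term $\beta_t\d t+G_t\d B_t$ in the equation of $X$. Then
\begin{equation}\label{S2}
\E|X_t-Y_t|^2\le C\,\E\Big\{|X_s-Y_s|^2+(t-s)\int_s^t|\beta_r|^2\d r+\int_s^t\|G_r\|_\HS^2\d r\Big\}.
\end{equation}
\end{lem}

\begin{proof}
By {\bf(L)} and It\^o's isometry, the left side $\varphi(t)$ of \eqref{S1} satisfies
$$\varphi(t)\le C\int_s^t(t-r)^{\vv-1}\{\varphi(r)+\E|\Xi_r|^2\}\d r.$$
The singular Gronwall lemma gives \eqref{S1}. For \eqref{S2}, take
$$\Xi_t=\e^{(t-s)A}(X_s-Y_s)+\int_s^t\e^{(t-r)A}(\beta_r\d r+G_r\d B_r).\qedhere$$
\end{proof}

The next lemma says that the time at which an excess of variance is injected matters little. Put $\chi(r)=r\wedge r^{-1}$, with $\chi(0)=0$.

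\begin{lem}\label{L2}
Assume {\bf(a1)} and {\bf(L)}. Let $\GG$ be a deterministic self-adjoint Hilbert--Schmidt operator with $\|\GG\|\le\frac14$. Let $J=[s,s+\ell]\subset[0,T]$, and let $\phi^1,\phi^2:J\to[0,2]$ be measurable with equal integrals. Let $\Pi^q$, $q=1,2$, be the law at time $s+\ell$ of the solution to \eqref{X} started from $x$ at time $s$, with $\beta=0$ and $\GG_t=\phi^q(t)\GG$. Then
$$\W_2(\Pi^1,\Pi^2)^2\le C\ell\sum_i\{\ell^\vv+\chi(\lambda_i\ell)\}|\GG e_i|^2.$$
\end{lem}

\begin{proof}
We may take $s=0$. Let $\{z_n\}$ be an orthonormal basis with $\GG z_n=r_nz_n$, and put $w_n^q=(1+r_n\phi^q)^{1/2}\in L^2(J)$. Then $\|w_n^1\|_2=\|w_n^2\|_2\ge\sqrt{\ell/2}$ and $|w_n^1-w_n^2|\le\sqrt2|r_n|$. Let $U_n$ be the rotation of $L^2(J)$ in the plane spanned by $w_n^1,w_n^2$ which maps $w_n^2$ to $w_n^1$. It satisfies
$$\|U_n-I\|=\|w_n^1-w_n^2\|_2/\|w_n^1\|_2\le2|r_n|.$$
So the operator $L_ng:=w_n^1g-U_n(w_n^2g)$ on $L^2(J)$ satisfies
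\begin{equation}\label{Ln}
\|L_n\|\le4|r_n|,\qquad L_n1=0.
\end{equation}

Let $\xi_n$ be independent isonormal Gaussian processes on $L^2(J)$, independent of $W$. Both
$$B^1_t=\sum_n\xi_n(1_{[0,t]})z_n\quad\text{and}\quad B^2_t=\sum_n\xi_n(U_n1_{[0,t]})z_n$$
are cylindrical Brownian motions in their own filtrations. Put
$$Z^q_t=\int_0^t\e^{(t-r)A}(I+\phi^q(r)\GG)^{1/2}\d B^q_r,\qquad g_{i,t}(r)=\e^{-\lambda_i(t-r)}1_{[0,t]}(r).$$
Then $\<Z^1_t-Z^2_t,e_i\>=\sum_n\<z_n,e_i\>\xi_n(L_ng_{i,t})$, and \eqref{Ln} gives
$$\E\<Z^1_t-Z^2_t,e_i\>^2\le16|\GG e_i|^2\inf_{c\in\R}\|g_{i,t}-c\|_2^2.$$
The infimum is at most $\ell$. For $t=\ell$ it is at most $\ell\chi(\lambda_i\ell)$, as is seen by taking $c=1$ and $c=0$. Therefore
$$\sup_{t\le\ell}\E|Z^1_t-Z^2_t|^2\le16\ell\|\GG\|_\HS^2,\qquad\E|Z^1_\ell-Z^2_\ell|^2\le16\ell\sum_i\chi(\lambda_i\ell)|\GG e_i|^2.$$

Let $Y^q$ be the solution driven by $(W,B^q)$, so that $\L_{Y^q_\ell}=\Pi^q$. Enlarge the filtration of $W$ at time $0$ by all the $\xi_n$. Then $W$ remains a Brownian motion, both $Y^q$ are adapted, and their stochastic integrals with respect to $W$ are unchanged. Hence \eqref{S1} applies with $\Xi=\sqrt\kk(Z^1-Z^2)$, and the assertion follows.
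\end{proof}

\subsection{The dyadic scheme}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $M:=\E\int_0^T|\beta_t|^2\d t+\N_T(\GG)<\infty$. Note that $\E\int_0^T\|\GG_t\|_\HS^2\d t\le2TM$. Let $\tau=T\wedge\tau_0$, where $\tau_0>0$ will be chosen in Step 2. For $j\ge0$ put
$$t_j=T-2^{-j}\tau,\quad I_j=[t_j,t_{j+1}],\quad h_j=t_{j+1}-t_j,\quad P_j=P_{t_j,t_{j+1}},\quad\GG^j=\E[\GG_T|\F_{t_j}].$$
Then $\|\GG^j\|\le\frac14$, and by orthogonality of martingale differences
\begin{equation}\label{mart}
\sum_j\E\|\GG^{j+1}-\GG^j\|_\HS^2\le\E\|\GG_T\|_\HS^2.
\end{equation}

Step 1. Let $\gamma_0=\L_{X_{t_0}}$. Let $\gamma_{j+1}$ be the law at time $t_{j+1}$ of the solution to \eqref{X} on $I_j$ started from $X_{t_j}$, with $(\beta_t,\GG_t)$ replaced by $(0,2\GG^j)$. We claim that
\begin{equation}\label{err}
r_j:=h_j^{-1/2}\W_2(\gamma_jP_j,\gamma_{j+1})\quad\text{satisfies}\quad\sum_{j\ge0}r_j^2\le CM.
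\end{equation}
By \eqref{S2} and \eqref{root}, $r_0^2\le C\E\|\GG^0\|_\HS^2$. To estimate $r_{j+1}$, solve \eqref{X} on $I_j\cup I_{j+1}$ from $X_{t_j}$ with the following three choices of $(\beta_t,\GG_t)$:
$$\begin{array}{c|c|c|c}
&\text{on }I_j&\text{on }I_{j+1}&\text{law at time }t_{j+2}\\\hline
\text{(i)}&(0,2\GG^j)&(0,0)&\gamma_{j+1}P_{j+1}\\
\text{(ii)}&(0,\GG^j)&(0,2\GG^j)&\text{denoted by }\tilde\gamma\\
\text{(iii)}&(\beta_t,\GG_t)&(0,2\GG^{j+1})&\gamma_{j+2}
\end{array}$$
Since $h_j=2h_{j+1}$, Lemma \ref{L2} applies to (i) and (ii) conditionally on $\F_{t_j}$, with $\ell_j=\frac32h_j$. By convexity of $\W_2^2$ and Jensen's inequality,
$$h_j^{-1}\W_2(\gamma_{j+1}P_{j+1},\tilde\gamma)^2\le C\sum_i\{\ell_j^\vv+\chi(\lambda_i\ell_j)\}\E|\GG_Te_i|^2.$$
As $\sum_j\chi(\lambda\ell_j)\le4$ for every $\lambda\ge0$, the sum over $j$ is at most $C\E\|\GG_T\|_\HS^2$.

For (ii) and (iii), \eqref{S2} and \eqref{root} give
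$$h_j^{-1}\W_2(\tilde\gamma,\gamma_{j+2})^2\le C\,\E\Big\{\int_{I_j}|\beta_t|^2\d t+\frac1{h_j}\int_{I_j}\|\GG_t-\GG^j\|_\HS^2\d t+\|\GG^{j+1}-\GG^j\|_\HS^2\Big\}.$$
For $t\in I_j$ we have $T-t\le2h_j$ and
$$\GG_t-\GG^j=\E[\GG_t-\GG_T|\F_{t_{j+1}}]+(\GG^{j+1}-\GG^j).$$
By \eqref{mart}, the sum over $j$ is therefore at most $CM$. This proves \eqref{err}.

Step 2. Put $u_j=\log P_{t_j,T}\e^f$, so that $\e^{u_j}=P_j\e^{u_{j+1}}$. For $x,y\in\H$, let $Y^x$ solve \eqref{Y} on $I_j$ from $x$. Let $Y^{x,y}$ solve the same equation from $y$, with the additional drift $h_j^{-1}\e^{(t-t_j)A}(x-y)$. Lemma \ref{L1} applies to $Y^x-Y^{x,y}$ with
$$\Xi_t=h_j^{-1}(t_{j+1}-t)\e^{(t-t_j)A}(x-y),$$
which vanishes at $t_{j+1}$. The additional drift is a Cameron--Martin shift of $B$ with entropy at most $|x-y|^2/(2\kk h_j)$. Hence
\begin{equation}\label{shift}
\E|Y^x_{t_{j+1}}-Y^{x,y}_{t_{j+1}}|^2\le C_0h_j^\vv|x-y|^2,\qquad\E u_{j+1}(Y^{x,y}_{t_{j+1}})\le u_j(y)+\frac{|x-y|^2}{2\kk h_j}.
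\end{equation}
Choose $\tau_0$ such that $8C_0\tau_0^\vv\le1$.

Let $\alpha_0=\L_{Y_{t_0}}$. Given $\alpha_j$, let $\alpha_{j+1}$ be the law of $Y^{x,y}_{t_{j+1}}$ when $(x,y)$ is drawn from an optimal coupling of $(\gamma_j,\alpha_j)$. With $d_j=h_j^{-1/2}\W_2(\gamma_j,\alpha_j)$, \eqref{shift} gives
$$d_{j+1}\le\tfrac12d_j+\sqrt2\,r_j,\qquad\alpha_{j+1}(u_{j+1})\le\alpha_j(u_j)+\frac{d_j^2}{2\kk}.$$
By \eqref{S2}, $d_0^2\le C\{T^{-1}\E|X_0-Y_0|^2+M\}$; here we use that either $t_0=0$ and $\tau=T$, or $\tau=\tau_0$. Together with \eqref{err}, this yields
$$\sum_jd_j^2\le C\{T^{-1}\E|X_0-Y_0|^2+M\}.$$
Jensen's inequality gives $P_{t_j,T}f\le u_j$ and $\alpha_0(u_0)\le\E\log P_{0,T}\e^f(Y_0)$. So for every $j$,
\begin{equation}\label{pre}
(\alpha_jP_{t_j,T})(f)\le\E\log P_{0,T}\e^f(Y_0)+C\{T^{-1}\E|X_0-Y_0|^2+M\}.
\end{equation}

Step 3. By \eqref{S2} on $[t_j,T]$, $\W_2(\alpha_jP_{t_j,T},\gamma_jP_{t_j,T})^2\le Ch_jd_j^2\to0$. By \eqref{S2} on $[t_{j-1},T]$, $\W_2(\gamma_jP_{t_j,T},\L_{X_T})\to0$. Letting $j\to\infty$ in \eqref{pre} proves \eqref{main}. The entropy bound follows, since $\E\log P_{0,T}\e^f(Y_0)\le\log\E\e^{f(Y_T)}$.
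\end{proof}

\section{Proof of Theorem \ref{T2}}

We shall change the representation of a noise term in the following standard way. Let $G_t$ be bounded and progressively measurable with $a_t=G_tG_t^*\ge cI$, and put $V_t=a_t^{-1/2}G_t$. Given a cylindrical Brownian motion $\hat B$, the process $B=\int V\d\hat B$ is one as well, and $\sqrt{a_t}\,\d B_t=G_t\d\hat B_t$. Conversely, given $B$, this identity holds for $\d\hat B=V^*\d B+(I-V^*V)\d B'$, where $B'$ is an additional independent cylindrical Brownian motion.

\subsection{Large perturbations}

Assume {\bf(a1)}. Let $\|\sigma\|\le K$, and let $(b^0,a^0)$ and $(b^1,a^1)$ be time dependent coefficients with $2\kk I\le a^0,a^1\le KI$ and $a^0-a^1$ Hilbert--Schmidt valued. Put $(b^\theta,a^\theta)=(1-\theta)(b^0,a^0)+\theta(b^1,a^1)$, and consider
\begin{equation}\label{Eth}
\d X_t=\{AX_t+b^\theta_t(X_t)+\beta_t\}\d t+\sigma(X_t)\d W_t+\sqrt{a^\theta_t(X_t)}\,\d B_t.
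\end{equation}
Let $P^\theta$ be the transition operator from time $0$ to time $T$ when $\beta=0$.

\begin{lem}\label{L3}
Suppose that $v=b^\theta$, $S=(\sigma,\sqrt{a^\theta-cI})$ satisfy {\bf(L)} for all $\theta\in[0,1]$ and $c\in\{0,\kk\}$. Let $\mu\in\PP_2$. Suppose that, for all $\theta$ and all progressively measurable $\beta$, every weak solution of \eqref{Eth} with initial law $\mu$ satisfies
\begin{equation}\label{hyp}
\E\int_0^T|(b^0_t-b^1_t)(X_t)|^2\d t+\N_T\big((a^0_\cdot-a^1_\cdot)(X_\cdot)\big)\le\mathcal E+K'\,\E\int_0^T|\beta_t|^2\d t.
\end{equation}
Then there are $p>1$ and $C$, depending only on $\vv,\kk,K,K',T_*$, such that for $\nu\in\PP_2$ and $f\in C_b(\H)$,
\begin{equation}\label{chain}
\mu(\log P^0\e^f)\le\frac1p\,\nu(\log P^1\e^{pf})+C\Big\{\mathcal E+\frac{\W_2(\mu,\nu)^2}T\Big\}.
\end{equation}
Consequently, $\Ent(\mu P^0|\nu P^1)\le pC\{\mathcal E+T^{-1}\W_2(\mu,\nu)^2\}$.
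\end{lem}

\begin{proof}
Let $n=\lceil4K/\kk\rceil$. It suffices to prove \eqref{chain} with $P^\theta,P^{\theta'}$ in place of $P^0,P^1$, where $\theta'=\theta+1/n$. We then iterate $n$ times, taking $\nu=\mu$ in all steps but the last.

Let $(X_0,Y_0)$ be an optimal coupling of $(\mu,\nu)$. Let $X$ solve \eqref{Eth} with $\beta=0$, in the filtration generated by $X_0,Y_0,W,B$. Define
$$\d\Q=\frac{\e^{f(X_T)}}{P^\theta\e^f(X_0)}\,\d\P.$$
Then $\Q=\P$ on $\F_0$, and
\begin{equation}\label{tilt}
\mu(\log P^\theta\e^f)=\E^\Q f(X_T)-\Ent(\Q|\P).
\end{equation}
By the martingale representation and Girsanov theorems, under $\Q$ the pair $(W,B)$ acquires a drift $u$ with $\E^\Q\int_0^T|u_t|^2\d t=2\Ent(\Q|\P)$. So under $\Q$ the process $X$ is a weak solution of \eqref{Eth} with $|\beta_t|\le C|u_t|$.

Now write
$$a^\theta_t(X_t)=\{a^{\theta'}_t(X_t)-\kk I\}+\kk(I+\GG_t),\qquad\GG_t=\frac{(a^0_t-a^1_t)(X_t)}{n\kk},$$
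and note that $\|\GG_t\|\le\frac14$. After a change of representation, $X$ solves \eqref{X} with $v=b^{\theta'}$, $S=(\sigma,\sqrt{a^{\theta'}-\kk I})$ and additional drift $\beta_t+n^{-1}(b^0_t-b^1_t)(X_t)$. The transition operator of the corresponding equation \eqref{Y} is $P^{\theta'}$. By Theorem \ref{T1} and \eqref{hyp}, for every $p>1$,
$$p\,\E^\Q f(X_T)\le\nu(\log P^{\theta'}\e^{pf})+C\{\mathcal E+T^{-1}\W_2(\mu,\nu)^2\}+C_1\Ent(\Q|\P),$$
where $C$ and $C_1$ do not depend on $p$. Taking $p=C_1\vee2$ and using \eqref{tilt} proves \eqref{chain}. The entropy bound follows by applying Jensen's inequality on both sides.
\end{proof}

\subsection{Time increments}

To verify \eqref{hyp} we need regularity in time. Put $\omega_t=(1-t/T)^{\vv/2}$.

\begin{lem}\label{L4}
Let $V_t=\e^{tA}V_0+\int_0^t\e^{(t-r)A}(g_r\d r+G_r\d W_r)$, where $\E\|\e^{sA}G_r\|_\HS^2\le Ms^{\vv-1}$ for $s\le T_*$ and $r\le T$. Then
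$$\E|V_T-V_t|^2\le C\omega_t\Big\{\E|V_0|^2+\E\int_0^T|g_r|^2\d r+M\Big\},\qquad t\le T.$$
\end{lem}

\begin{proof}
By convexity of $s\mapsto\e^{-\lambda s}$, we have $\|\e^{qA}-\e^{rA}\|\le1-r/q$ for $0\le r<q$. So the initial value contributes at most $\omega_t\E|V_0|^2$, and the drift at most $C(T-t)\E\int_0^T|g_r|^2\d r$. For $r<t$ and $s=(t-r)/2$,
$$\E\|(\e^{(T-r)A}-\e^{(t-r)A})G_r\|_\HS^2\le\Big(\frac{T-t}{T-t+s}\Big)^2Ms^{\vv-1}\le M(T-t)^{\vv/2}s^{\vv/2-1}.$$
This is integrable in $r$. The stochastic integral over $[t,T]$ contributes at most $CM(T-t)^\vv$.
\end{proof}

Next, put $\Delta g(x,m,F)=g(x,m+F)-g(x,m)$ for $g=b,a$, whenever $m,m+F\in\C$. By {\bf(a3)} and the boundedness of $\C$,
\begin{gather}
|\Delta b(x,m,F)|+\|\Delta a(x,m,F)\|_\HS\le C|F|,\label{D0}\\
\begin{split}
&\|\Delta a(x,m,F)-\Delta a(x',m',F')\|_\HS\\
&\qquad\le C\big\{|F-F'|+|F'|\big(1\wedge|x-x'|+|m-m'|\big)\big\}.
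\end{split}\label{D1}
\end{gather}
Since $\Psi$ and $\nabla\Psi$ are bounded and Lipschitz, we also have
\begin{equation}\label{D2}
\begin{split}
&|\Psi(x+z)-\Psi(x)-\Psi(x'+z')+\Psi(x')|\\
&\qquad\le C\{|z-z'|+(1\wedge|z'|)(1\wedge|x-x'|)\}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
(1), (2). Let $X,\bar X$ solve \eqref{E1} with the same noise, where $(X_0,\bar X_0)$ is an optimal coupling of $(\mu,\nu)$. Put $\eta=\W_2(\mu,\nu)$, $R=\mu(|\cdot|^2)$ and
$$D=\bar X-X,\quad m_t=\E\Psi(X_t),\quad F_t=\E\Psi(\bar X_t)-m_t,\quad\rho_t=1\wedge\{(1+R)\omega_t\}.$$
As $|F_t|^2\le K^2\E|D_t|^2$, the estimates \eqref{S2}, \eqref{root}, \eqref{D0} and Gronwall's lemma give $\E|D_t|^2+|F_t|^2\le C\eta^2$. By Lemma \ref{L4},
$$\E|D_T-D_t|^2\le C\eta^2\omega_t,\qquad\E(1\wedge|X_T-X_t|^2)\le C\rho_t.$$
Hence, using \eqref{D2},
$$|m_T-m_t|^2\le C\rho_t,\qquad|F_T-F_t|^2\le C\eta^2\rho_t.$$

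We apply Lemma \ref{L3} with $(b^0_t,a^0_t)=(b,a)(\cdot,m_t)$ and $(b^1_t,a^1_t)=(b,a)(\cdot,m_t+F_t)$. Condition {\bf(L)} holds, with a larger $K$, by {\bf(a1)}, {\bf(a2)} and \eqref{root}. Let $X'$ solve \eqref{Eth} with initial law $\mu$. Lemma \ref{L4} gives
$$\E(1\wedge|X'_T-X'_t|^2)\le C\rho_t+C\omega_t\E\int_0^T|\beta_r|^2\d r.$$
By \eqref{D1} and $|F_T|\le2K$,
$$\E\|\Delta a(X'_t,m_t,F_t)-\Delta a(X'_T,m_T,F_T)\|_\HS^2\le C\eta^2\rho_t+C\omega_t\E\int_0^T|\beta_r|^2\d r.$$
Moreover,
$$\int_0^T\frac{\omega_t}{T-t}\,\d t=\frac2\vv,\qquad\int_0^T\frac{\rho_t}{T-t}\,\d t=\frac2\vv\{1+\log(1+R)\}.$$
Together with \eqref{D0}, this proves \eqref{hyp} with $K'=C$ and $\mathcal E=C\eta^2\log(\e+R)$. Since $\mu P^0=P_T^*\mu$ and $\nu P^1=P_T^*\nu$, assertion (1) follows. For $\mu=\delta_x$ and $\nu=\delta_y$, \eqref{chain} is assertion (2) for the function $\e^f$ with $f\in C_b(\H)$. The general case follows by approximation.

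(3) Define $m_t$, $F_t$, $P^0$ and $P^1$ as above from the two weak solutions, whose initial laws we call $\mu$ and $\nu$. Lemma \ref{L4} gives $|m_T-m_t|^2+|F_T-F_t|^2\le C\omega_t$, with $C$ now depending on $\mu,\nu,\tilde b$. The preceding computation then verifies \eqref{hyp} for every Dirac initial law, with some finite $\mathcal E$. Thus $P^0(x,\cdot)\ll P^1(y,\cdot)$ for all $x,y$, and by symmetry these measures are equivalent. As $\tilde b$ is bounded and $a\ge2\kk I$, Girsanov's theorem shows that the two laws at time $T$ are equivalent to $\mu P^0$ and $\nu P^1$ respectively. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{T3} and Theorem \ref{T4}}

In this section $m_t=\mu_t(\Psi)$, and constants may depend on $\mu_0(|\cdot|^2)$. For $\mathbf x\in\H^N$ put
$$F_t(\mathbf x)=\frac1N\sum_{i=1}^N\Psi(x^i)-m_t.$$
Then
\begin{equation}\label{FL}
N|F_t(\mathbf x)-F_t(\mathbf y)|^2\le K^2|\mathbf x-\mathbf y|^2.
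\end{equation}

\subsection{The global entropy bound}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
We apply Lemma \ref{L3} on $\H^N$, with $A$ and $\sigma$ acting componentwise. The $i$-th blocks of $(b^0_t,a^0_t)(\mathbf x)$ and $(b^1_t,a^1_t)(\mathbf x)$ are $(b,a)(x^i,m_t+F_t(\mathbf x))$ and $(b,a)(x^i,m_t)$ respectively. By \eqref{root} and \eqref{FL}, condition {\bf(L)} holds with a constant independent of $N$. The constants in Lemma \ref{L3} do not depend on $\Lambda$, so they do not depend on $N$ either.

Let $\X$ be any solution of \eqref{Eth} with a square integrable initial value. Put
$$\eta=\W_2(\L_{\X_0},\mu_0^{\otimes N}),\qquad M=1+\eta^2+\E\int_0^T|\beta_t|^2\d t.$$
We shall show that the left side of \eqref{hyp} is at most $CM$. Both entropy bounds then follow from Lemma \ref{L3}, the second after exchanging the indices $0$ and $1$.

Let $\bar\X$ consist of $N$ independent solutions of \eqref{E1} with initial law $\mu_0$, driven by the same Brownian motions as $\X$, and such that $\E|\X_0-\bar\X_0|^2=\eta^2$. Put $\D=\X-\bar\X$, $F_t=F_t(\X_t)$ and $\bar F_t=F_t(\bar\X_t)$. By independence, $N\E|\bar F_t|^2\le K^2$. By \eqref{S2}, \eqref{root} and \eqref{D0},
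$$\E|\D_t|^2\le CM+C\int_0^tN\E|F_r|^2\d r.$$
Now \eqref{FL}, Gronwall's lemma and Lemma \ref{L4} give
\begin{equation}\label{C1}
\E|\D_t|^2+N\E|F_t|^2\le CM,\qquad\E|\D_T-\D_t|^2\le C\omega_tM.
\end{equation}

Fix $t<T$ and put $\zeta=\frac1N\sum_i1\wedge|\bar X^i_T-\bar X^i_t|^2$. By Lemma \ref{L4} and independence,
$$\E\zeta+N{\rm Var}(\zeta)+N\E|\bar F_T-\bar F_t|^2+|m_T-m_t|^2\le C\omega_t.$$
Since $\zeta\le\E\zeta+\sqrt{\omega_t}+(\zeta-\E\zeta)^2/\sqrt{\omega_t}$, every random variable $0\le U\le C$ satisfies
\begin{equation}\label{C2}
N\E[U\zeta]\le C\sqrt{\omega_t}\,(1+N\E U).
\end{equation}
By \eqref{D2} and the Cauchy--Schwarz inequality,
$$N|F_T-F_t|^2\le C\{N|\bar F_T-\bar F_t|^2+|\D_T-\D_t|^2+NU\zeta\},\qquad U=\frac1N\sum_i1\wedge|D^i_T|^2.$$
So \eqref{C1} and \eqref{C2} yield $N\E|F_T-F_t|^2\le C\sqrt{\omega_t}M$. Finally, by \eqref{D1} and $|F_T|\le2K$,
\begin{align*}
&\sum_i\|\Delta a(X^i_t,m_t,F_t)-\Delta a(X^i_T,m_T,F_T)\|_\HS^2\\
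&\qquad\le C\big\{N|F_T-F_t|^2+N|F_T|^2(\zeta+|m_T-m_t|^2)+|\D_T-\D_t|^2\big\}.
\end{align*}
Using \eqref{C2} with $U=|F_T|^2$, the expectation is at most $C\sqrt{\omega_t}M$, which is integrable against $\d t/(T-t)$. The remaining terms in \eqref{hyp} are at most $CM$ by \eqref{D0} and \eqref{C1}.
\end{proof}

\subsection{The optimal rate in Wasserstein distance}

From now on, $\X$ solves \eqref{EN} with $\mu_0^N=\mu_0^{\otimes N}$, and $F_t=F_t(\X_t)$. The fluctuation $F_t$ is of order $N^{-1/2}$. The next lemma shows that $k$ particles reveal only a fraction $k/N$ of its variance. The last step of the proof is the standard bound on a conditional mean by mutual information, see \cite{RZ}.

\begin{lem}\label{L5}
For $t\le T_*$ and $1\le k\le N$,
$$\E|F_t|^4\le\frac C{N^2},\qquad\E\big|\E[F_t|\X^k_t]\big|^2\le|\E F_t|^2+\frac{Ck}{N^2}.$$
\end{lem}

\begin{proof}
Step 1. Define $\bar\X,\D,\bar F$ as above, with $\bar\X_0=\X_0$, and work in the filtration generated by $\X_0$ and the Brownian motions. Hoeffding's inequality in Hilbert spaces \cite[Theorem 3.5]{Pi} gives
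$$\P(\sqrt N|\bar F_t|\ge r)\le2\e^{-r^2/(8K^2)}.$$
Let $\Q$ have a density with respect to $\P$ which is bounded above and below, and put $\mathcal H=\Ent(\Q|\P)$. The variational formula for the entropy gives $N\E^\Q|\bar F_t|^2\le C(1+\mathcal H)$. Under $\Q$ the Brownian motions acquire a drift $u$ with $\E^\Q\int|u_r|^2\d r\le2\mathcal H$. This adds to the equation of $\D$ a drift of norm at most $C|u_r|$. So \eqref{S2} yields
$$\E^\Q|\D_t|^2\le C\mathcal H+C\int_0^tN\E^\Q|F_r|^2\d r.$$
By \eqref{FL} and Gronwall's lemma, $N\E^\Q|F_t|^2\le C_1(1+\mathcal H)$. Choosing $\d\Q/\d\P$ proportional to $\exp(N|F_t|^2/C_1)$, we obtain
$$\log\E\exp(N|F_t|^2/C_1)=N\E^\Q|F_t|^2/C_1-\mathcal H\le1.$$
This gives the first assertion. It also shows that the centered variable $V=\sqrt N(F_t-\E F_t)$ satisfies
\begin{equation}\label{sg}
\E|V|^2\le C,\qquad\log\E\e^{\<z,V\>}\le C|z|^2,\quad z\in\K.
\end{equation}

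Step 2. Let $\pi$ be an orthogonal projection of finite rank in $\K$. Let $G$ be a standard Gaussian vector in its range, independent of $\X$, and put $\tilde V=\pi V+G$. By the chain rule for the entropy,
\begin{equation}\label{hk}
\begin{split}
h_k&:=\Ent\big(\L_{(\tilde V,\X^k_t)}\big|\L_{\tilde V}\otimes\mu_t^{\otimes k}\big)\\
&=\Ent(\mu_t^{N,k}|\mu_t^{\otimes k})+\E\,\Ent\big(\L_{\tilde V|\X^k_t}\big|\L_{\tilde V}\big),
\end{split}
\end{equation}
where $\L_{\tilde V|\X^k_t}$ is the conditional law. The last term does not decrease if $\L_{\tilde V}$ is replaced by $\L_G$. For $k=N$ it is therefore at most $\frac12\E|V|^2$. By Theorem \ref{T3}(1), $h_N\le C$.

Conditionally on $\tilde V$, the particles are exchangeable. The entropy relative to a product measure is superadditive over disjoint blocks of particles, so $\lfloor N/k\rfloor h_k\le h_N$. Thus $h_k\le Ck/N$. On the other hand, \eqref{sg} and \eqref{hk} give
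$$h_k\ge\E\sup_z\big\{\<z,\E[\pi V|\X^k_t]\>-C|z|^2\big\}=\frac1{4C}\E\big|\E[\pi V|\X^k_t]\big|^2.$$
Letting $\pi$ increase to the identity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
It suffices to consider $\dim\H<\infty$. Indeed, let $\pi_n$ be the projection onto ${\rm span}\{e_1,\dots,e_n\}$. On this space the coefficients $\pi_nb$, $\pi_n\sigma$, $\pi_na\pi_n$ satisfy {\bf(a1)}--{\bf(a3)} with the same constants. Realize the corresponding equations with the noise coefficient $\pi_n\sqrt a$ and the projected initial values. The argument of Lemma \ref{L1}, with $\Xi=(I-\pi_n)X$, shows that their solutions converge in $L^2$ to those of \eqref{E1} and \eqref{EN}.

For $i\le k$ and $\mathbf x\in\H^k$ put
$$(\tilde b^i_t,\tilde a^i_t)(\mathbf x)=\E\big[(b,a)(x^i,m_t+F_t)\,\big|\,\X^k_t=\mathbf x\big].$$
We use the mimicking theorem \cite[Corollary 3.7]{BS}: a finite dimensional It\^o process with integrable characteristics has the same time marginals as some weak solution of the SDE whose drift and diffusion matrix are the conditional expectations of these characteristics given the present state. After a change of representation, it yields a process $\tilde\X$ with $\L_{\tilde\X_t}=\mu_t^{N,k}$ and
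$$\d\tilde X^i_t=\{A\tilde X^i_t+\tilde b^i_t(\tilde\X_t)\}\d t+\sigma(\tilde X^i_t)\d W^i_t+\sqrt{\tilde a^i_t(\tilde\X_t)}\,\d B^i_t,\qquad i\le k.$$
By {\bf(a3)}, $\Delta g(x,m,F)=\partial g(x,m)F+O(|F|^2)$ for $g=b,a$. Hence Lemma \ref{L5} gives
$$\E|\tilde b^i_t(\tilde\X_t)-b(\tilde X^i_t,m_t)|^2+\E\|\tilde a^i_t(\tilde\X_t)-a(\tilde X^i_t,m_t)\|_\HS^2\le C\Big(|\E F_t|^2+\frac k{N^2}\Big).$$
Compare $\tilde\X$ with $k$ independent solutions of \eqref{E1} having the same initial values and noises. Since $|\E F_t|\le K\W_2(\mu_t^{N,1},\mu_t)$, \eqref{S2} and \eqref{root} yield
$$\W_2(\mu_T^{N,k},\mu_T^{\otimes k})^2\le Ck\int_0^T\Big\{\W_2(\mu_t^{N,1},\mu_t)^2+\frac k{N^2}\Big\}\d t.$$
For $k=1$, Gronwall's lemma gives $\W_2(\mu_t^{N,1},\mu_t)\le C/N$. Inserting this bound proves the assertion for all $k$.
\end{proof}

Combining Theorem \ref{T3}(2) for $k=1$ with Lemma \ref{L5}, we obtain
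\begin{equation}\label{cond}
\E\big|\E[F_t|\X^k_t]\big|^2+\E|F_t|^4\le\frac{Ck}{N^2}.
\end{equation}

\subsection{Proof of Theorem \ref{T4}}

\begin{proof}
Estimate \eqref{cond} holds for the lifted processes in $\R^d$. By Jensen's inequality it remains true when we condition on the positions in $\T^d$. Identify measures with their densities, and put $p=\mu_t^N$, $q=\mu_t^{\otimes N}$ and $\rho=p/q$. By classical parabolic theory these functions are positive, smooth in space and $C^1$ in time, and $\nabla\log\mu_t$ is bounded on $[0,T_*]\times\T^d$.

Let $L$ be the generator of \eqref{EN}, with block diagonal diffusion matrix $\mathbf a$. Let $\bar L$ be the generator of $N$ independent copies of \eqref{E1}. Write $F=F_t(\mathbf x)$, $\Delta^i=\Delta a(x^i,m_t,F)$ and
$$j^i=\tfrac12\Delta^i\nabla\log\mu_t(x^i)+\tfrac12\div_i\Delta^i-\Delta b(x^i,m_t,F),\qquad J^i=j^i+\tfrac12\Delta^i\nabla_i\log\rho.$$
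A direct computation gives
\begin{equation}\label{FP}
\partial_tp=L^*p=\bar L^*p+\sum_i\div_i(pJ^i),\qquad\partial_tq=L^*q-\sum_i\div_i(qj^i).
\end{equation}
By Taylor's formula, there is a bounded $\Theta$ independent of $N$ such that
\begin{equation}\label{jj}
j^i=\Theta_t(x^i)F+O(|F|^2+N^{-1}).
\end{equation}

Step 1. We prove a weighted bound on the Fisher information. Fix an integer $s>d/2+3$, and let $\|\cdot\|_{-s}$ be the norm of $H^{-s}(\T^d)$. Put
$$\hat\mu=\frac1N\sum_i\delta_{x^i},\qquad\xi=\hat\mu-\mu_t,\qquad w=1+N\|\xi\|_{-s}^2.$$
As $\Psi$ is smooth, $|F|\le C\|\xi\|_{-s}$. Hence, with $j=(j^1,\dots,j^N)$,
$$N|F|^2+|j|^2+|\nabla w|^2\le Cw.$$
Let $L_m$ be the one-particle generator with coefficients $(b,a)(\cdot,m)$. Then
$$(\partial_t+L)w=2N\<\xi,L_{m_t}^*\xi+(L_{m_t+F}-L_{m_t})^*\hat\mu\>_{-s}+O(1).$$
G{\aa}rding's inequality gives $\<\xi,L_{m_t}^*\xi\>_{-s}\le C\|\xi\|_{-s}^2$, and we have $\|(L_{m_t+F}-L_{m_t})^*\hat\mu\|_{-s}\le C|F|$. So $(\partial_t+L)w\le Cw$ and $(\partial_t+L)w^2\le Cw^2$. By independence, $\int w^2q\le C$. Since $p=q$ at time $0$, Gronwall's lemma gives $\int w^2p\le C$ as well.

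Let $\Phi(r)=r\log r-r+1\ge0$. From \eqref{FP},
$$\partial_t\{q\Phi(\rho)\}=L^*\{q\Phi(\rho)\}-\tfrac12p\<\mathbf a\nabla\log\rho,\nabla\log\rho\>-(1-\rho)\div(qj).$$
Multiplying by $w$ and integrating by parts, we obtain
\begin{align*}
\frac\d{\d t}\int w\Phi(\rho)q&\le C\int w\Phi(\rho)q-\kk\int w|\nabla\log\rho|^2p\\
&\qquad+\int|\nabla w||j|(p+q)+\int w|\nabla\log\rho||j|p\\
&\le C\int w\Phi(\rho)q-\frac\kk2\int w|\nabla\log\rho|^2p+C.
\end{align*}
As $\rho=1$ at time $0$, Gronwall's lemma yields
\begin{equation}\label{Fi}
\int_0^T\!\!\int w|\nabla\log\rho|^2p\;\d t\le C.
\end{equation}

Step 2. Integrate the first equation in \eqref{FP} over $x^{k+1},\dots,x^N$. This shows that $\mu_t^{N,k}$ solves the Fokker--Planck equation of $\mu_t^{\otimes k}$ with the additional drift $-\E[J^i|\X^k_t]$ in the $i$-th variable. Differentiating the entropy and using $a\ge2\kk I$, we get
$$\frac\d{\d t}\Ent(\mu_t^{N,k}|\mu_t^{\otimes k})\le\frac1{4\kk}\sum_{i\le k}\E\big|\E[J^i|\X^k_t]\big|^2.$$
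By \eqref{jj} and \eqref{cond}, $\E|\E[j^i|\X^k_t]|^2\le Ck/N^2$. By \eqref{D0} and exchangeability,
$$\E|\Delta^i\nabla_i\log\rho|^2\le\frac CN\int|F|^2|\nabla\log\rho|^2p\le\frac C{N^2}\int w|\nabla\log\rho|^2p.$$
Integrating in time and using \eqref{Fi}, we conclude that $\Ent(\mu_T^{N,k}|\mu_T^{\otimes k})\le Ck^2/N^2$.
\end{proof}

\end{document}
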